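\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cre}{cr}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Charged spaces beyond the metastable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Peter found the obstruction to fiberwise desuspending an $r$-connected charged space of dimension at most $3r$. We treat all dimensions. For $r\ge2$, a charged space is a fiberwise suspension if and only if it has a charged $A_\infty$-structure. An $A_n$-structure suffices up to dimension $(n+1)(r-1)+3$, and in the next $r-1$ dimensions there is a complete obstruction in an explicit stable cohomotopy group. The bound $(n+1)(r-1)+3$ is optimal for all $n$ and $r$. For $r=1$ the $A_\infty$ criterion is false, already in dimension four. We also construct a simply connected $A_\infty$-cogroup which is not equivalent, as a cogroup, to a suspension.
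\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suspending a space without the use of a basepoint produces a space with two poles. Over a path connected base $B$, the poles become a pair of sections. Following Klein and Peter \cite{KP}, write $T(A\to B)$ for the category of spaces under $A$ and over $B$, and call an object of $T(B\times S^0\to B)$ a \emph{charged space}. The double mapping cylinder $S_BY$ of $B\leftarrow Y\to B$ defines a functor
\[
S_B\colon T(\emptyset\to B)\to T(B\times S^0\to B).
\]
A \emph{desuspension} of a charged space $X$ is an object $Y$ together with a weak equivalence $S_BY\simeq X$ of charged spaces. The fiberwise desuspension problem asks when one exists.

An object is \emph{$r$-connected} if its homotopy fibers over $B$ are. We write $\dim X\le d$ if $X$ can be built, up to weak equivalence, from $B\times S^0$ using cells of dimension at most $d$. Let $i_\pm X$ be the retractive spaces obtained by remembering one of the two sections, and put $X^+=X\cup_{B\times S^0}B$. The main theorem of \cite{KP} says that an $r$-connected $X$ with $\dim X\le 3r$ desuspends if and only if its reduced diagonal
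\[
[\tilde\Delta]\in\{X^+,i_+X\wedge_Bi_-X\}_{R(B)}
\]
vanishes. The braces denote fiberwise stable homotopy classes.

Our purpose is to remove the restriction on the dimension. For a finite set $U$, let $Y*_BU$ be the union of $|U|$ copies of the mapping cylinder of $Y\to B$ along $Y$. This is equivalent to $B$ when $|U|=1$, and it is $S_BY$ when $|U|=2$. The next definition records what these joins retain when $Y$ is forgotten. Put $[n]=\{0,\dots,n\}$ and $[\infty]=\{0,1,2,\dots\}$.

\begin{defn}\label{def:An}
Let $1\le n\le\infty$. A \emph{charged $A_n$-structure} on $X$ is a functor $\sigma$ from the nonempty finite subsets of $[n]$ to $T(\emptyset\to B)$ such that
\begin{itemize}
\item each map $\sigma(\{i\})\to B$ is a weak equivalence, and
\item for $U\ne\emptyset$ and distinct $i,j\notin U$, the square formed by the values at $U$, $U\cup i$, $U\cup j$ and $U\cup\{i,j\}$ is a homotopy pushout,
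\end{itemize}
together with a charged weak equivalence $\sigma(\{0,1\})\simeq X$. A desuspension $Y$ \emph{induces} the structure $\sigma_Y(U)=Y*_BU$, and any structure equivalent to it.
\end{defn}

An $A_1$-structure carries no information beyond $X$. An $A_2$-structure gives a charged co-$H$ structure in the sense of \cite{KP} (Remark \ref{rem:coH}). For based spaces over a point these diagrams are the special punctured cubes of Heuts \cite{Heuts}, which Fuentes-Keuthan \cite{FK} identifies with $A_n$-cogroups. Set
\[
c_n=(n+1)(r-1)+3,
\]
so that $c_1=2r+1$, $c_2=3r$ and $c_3=4r-1$.

\begin{bigthm}\label{thm:main}
Let $X$ be an $r$-connected charged space over $B$, with $r\ge2$, and let $\sigma$ be a charged $A_n$-structure on $X$.
\begin{enumerate}
\item If $n=\infty$, or if $\dim X\le c_n$, then $\sigma$ is induced by a desuspension. In particular, whatever its dimension, $X$ desuspends if and only if it admits a charged $A_\infty$-structure.
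\item If $n<\infty$ and $\dim X\le c_{n+1}$, there is a class
\[
\theta(\sigma)\in\bigoplus_{n!}\,\bigl\{X^+,\ \Sigma_B^{2-2n}(i_+X)^{\wedge_B(n+1)}\bigr\}_{R(B)}
\]
which vanishes if and only if $\sigma$ is induced by a desuspension.
\end{enumerate}
\end{bigthm}

For $n=1$, part (2) has the range and the obstruction group of the theorem of Klein and Peter, since $i_-X$ and $i_+X$ are stably equivalent. For $n=2$ it reaches dimension $4r-1$, with a pair of obstructions in $\{X^+,\Sigma_B^{-2}(i_+X)^{\wedge_B3}\}_{R(B)}$.

\begin{rem}
For based spaces over a point, part (1) is not new. It goes back to Berstein and Hilton \cite{BH} and Ganea \cite{Ganea} for small $n$, and to Hopkins \cite{Hopkins} and Klein, Schw\"anzl and Vogt \cite{KSV} in general. Later treatments of the $A_\infty$ case are due to Blomquist and Harper \cite{BlH} and Fuentes-Keuthan \cite{FK}. All of these $A_\infty$ theorems assume that $X$ is $2$-connected. Nervo \cite{Nervo} has recently recast the based metastable theorem in terms of Tate coalgebras. In the charged setting, the case $n=1$ of part (1) is Klein's desuspension theorem \cite{Klein}.
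\end{rem}

\subsection*{The relative case}
Fix $A\to B$ and let $X\in T(S_BA\to B)$. We now seek $Y$ in $T(A\to B)$. In Definition \ref{def:An} we let $\sigma$ take values in $T(A\to B)$ and require the equivalence $\sigma(\{0,1\})\simeq X$ to be under $S_BA$. Dimension is measured relative to $S_BA$, and $X^+=X\cup_{S_BA}B$.

\begin{bigadd}\label{add:rel}
Theorem \ref{thm:main} remains true for objects of $T(S_BA\to B)$.
\end{bigadd}

\subsection*{Sharpness}
Neither the dimension bound nor the connectivity hypothesis in Theorem \ref{thm:main}(1) can be relaxed. This remains so if we ask only for some desuspension, with no regard to $\sigma$.

\begin{bigthm}\label{thm:sharp}
For every $r\ge2$ and $1\le n<\infty$ there are a finite complex $B$ and a finite $r$-connected charged space $X$ over $B$, with $\dim X\le c_n+1$, which has a charged $A_n$-structure but no desuspension.
\end{bigthm}

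When $r=1$ we have $c_n=3$ for all $n$, and up to dimension three the results of \cite{Klein,KP} apply. One might hope that an $A_\infty$-structure would still suffice in higher dimensions. It does not.

\begin{bigthm}\label{thm:one}
\leavevmode
\begin{enumerate}
\item There are a $3$-dimensional complex $B$ and a $1$-connected charged space $X$ over $B$, with $\dim X\le4$, which has a charged $A_\infty$-structure but no desuspension.
\item Over a point, the wedge of $S^3$ with countably many $2$-spheres has a charged $A_\infty$-structure which is not induced by any desuspension.
\end{enumerate}
\end{bigthm}

Together these theorems show that the bound $3r$ of \cite{KP} is optimal for every $r\ge1$. (For $r=2$ this is already shown by the co-$H$ space $S^3\cup e^7$ of Berstein and Hilton \cite{BH0}.) The structure in Theorem \ref{thm:one}(2) is based. It is therefore a simply connected $A_\infty$-cogroup which is not equivalent, as a cogroup, to a suspension. So the $2$-connectivity hypothesis in the theorem of Hopkins and Klein--Schw\"anzl--Vogt, in the form stated in \cite{FK}, cannot be dropped.

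\begin{rem}
The examples in Theorem \ref{thm:one} are not of finite type, and the first is uncountable. We do not know whether finite examples exist. Nor do we decide whether the underlying space of a simply connected $A_\infty$-cogroup over a point is always a suspension.
\end{rem}

\begin{out}
\S\ref{sec:prelim} fixes conventions. In \S\ref{sec:An} we estimate how well the limit of an $A_n$-structure desuspends $X$, and in \S\ref{sec:ident} we compute the error. Theorem \ref{thm:main} and Addendum \ref{add:rel} are proved in \S\ref{sec:main}. \S\ref{sec:sharp} gives a construction of examples and proves Theorem \ref{thm:sharp}. The same construction is used in \S\ref{sec:one} to prove Theorem \ref{thm:one}.
\end{out}

\section{Preliminaries}\label{sec:prelim}

All limits, colimits and fibers are homotopy invariant ones, and we work in the $\infty$-categories underlying the model categories of \cite{KP}. Spaces and spectra over $B$ are the same as functors on the $\infty$-groupoid $B$. Hence a natural construction over a point can be carried out over $B$, and connectivity can be checked on fibers. A map of spectra is $k$-connected if its cofiber has no homotopy in degrees $\le k$. If $E$ is a $(k-1)$-connected spectrum, $k\ge1$, then the counit $\Sigma^\infty\Omega^\infty E\to E$ is $2k$-connected.

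\subsection*{Cubes}
We use the higher Blakers--Massey theorem and its dual.

\begin{thm}[Goodwillie {\cite[2.5, 2.6]{G2}}]\label{thm:BM}
Consider a cube of spaces indexed by the subsets of a finite set $S\neq\emptyset$. Let $\kappa$ be an order preserving function from the nonempty subsets of $S$ to $\Z\cup\{\infty\}$. Let $\mu$ be the minimum of $\sum_\alpha\kappa(Q_\alpha)$ over all partitions $\{Q_\alpha\}$ of $S$.
\begin{enumerate}
\item If each $Q$-face through the initial vertex is $\kappa(Q)$-cocartesian, the cube is $(1-|S|+\mu)$-cartesian.
\item If each $Q$-face through the final vertex is $\kappa(Q)$-cartesian, the cube is $(|S|-1+\mu)$-cocartesian.
\end{enumerate}
\end{thm}

In particular, a strongly cocartesian $p$-cube with $r$-connected edges is $(1+p(r-1))$-cartesian. A cartesian square whose maps to the final vertex are $k$-connected and $l$-connected is $(k+l+1)$-cocartesian.

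\subsection*{Joins}
For a charged $A_n$-structure $\sigma$, let $Z_\sigma=\holim\sigma\in T(A\to B)$. There is an adjunction
\begin{equation}\label{eq:adj}
\operatorname{map}(\sigma_Y,\sigma)\simeq\operatorname{map}(Y,Z_\sigma),
\end{equation}
where the left side is the space of maps of diagrams. Indeed, $Y*_BU$ is the pushout of $Y\leftarrow\coprod_UY\to\coprod_UB$. The last two terms, as diagrams in $U$, are freely generated at the singletons, where $\sigma$ is terminal. So their spaces of maps to $\sigma$ are contractible. The counit of \eqref{eq:adj}, evaluated at $\{0,1\}$, is a map $S_BZ_\sigma\to X$.

We write $T_n^BY$ for $Z_{\sigma_Y}$, and omit $B$ when it is a point. The unit is $\eta\colon Y\to T_n^BY$. The space $T_\infty Y$ is the limit of the tower of the $T_nY$.

\begin{lem}\label{lem:wh}
Let $V$ be a based space and $a_0,\dots,a_n\in\pi_r(V)$, $r\ge1$. Then $\eta\colon V\to T_nV$ kills the iterated Whitehead product $[a_0,[a_1,\dots,[a_{n-1},a_n]\dots]]$. For $r=1$ the brackets are commutators.
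\end{lem}

\begin{proof}
By naturality take $V=\bigvee_{i\in[n]}S^r$, with $a_i$ the inclusions. Let $\mathcal W(U)$ be obtained from $V$ by coning off the spheres indexed by $U$. There is a map of cubes $\mathcal W(U)\to V*U$ which is the identity at $U=\emptyset$. So $\eta$ factors through $\holim_{U\ne\emptyset}\mathcal W(U)$. The edges of $\mathcal W$ have compatible sections. Hence the homotopy groups of its total fiber are the intersections of the kernels of the maps $\pi_*V\to\pi_*\mathcal W(\{i\})$. The Whitehead product lies in each kernel, so it lifts to the total fiber.
\end{proof}

\section{Charged $A_n$-structures}\label{sec:An}

In this section and the next two, $r\ge2$ and $X$ is $r$-connected. Let $\sigma$ be a charged $A_n$-structure on $X$. For distinct $i,j,k$, the maps
\begin{equation}\label{eq:edges}
\sigma(\{i,j\})\to\sigma(\{i,j,k\})\cup_{\sigma(\{j,k\})}B\leftarrow\sigma(\{i,k\})
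\end{equation}
are equivalences, by the pushout condition. So each $\sigma(\{i,j\})$ is naturally equivalent to $X$ over $B$, and $\sigma(U\cup i)$ is a fiberwise wedge of $\sigma(U)$ and $X$. It follows that every edge of $\sigma$ is $r$-connected. It also follows that a map of structures which is an equivalence at $\{0,1\}$ is an equivalence everywhere. Thus, by \eqref{eq:adj}:
\begin{equation}\label{eq:criterion}
\parbox{0.8\textwidth}{$\sigma$ is induced by a desuspension if and only if there is a map $Y\to Z_\sigma$ for which $S_BY\to X$ is an equivalence.}
\end{equation}

\begin{rem}\label{rem:coH}
For $n\ge2$ and any $r$, consider
\[
\sigma(\{0,2\})\to\sigma(\{0,1,2\})\simeq\sigma(\{0,1\})\cup_B\sigma(\{1,2\}).
\]
By \eqref{eq:edges}, its projections to both summands are charged equivalences. Using them as identifications, we get a charged co-$H$ structure on $X$. Hence $[\tilde\Delta]=0$ by \cite[Lemma 3.2]{KP}.
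\end{rem}

For finite $n$, let $C(\sigma)$ be the fiberwise cofiber of the map of suspension spectra induced by $S_BZ_\sigma\to X$. Let $\bar\sigma$ be the cartesian cube obtained by placing $Z_\sigma$ at the empty set. Its stable total cofiber is
\begin{equation}\label{eq:tcof}
\Sigma^{n-1}C(\sigma).
\end{equation}
To see this, split the cube in the direction $n$. If $n\ge2$, the face on subsets containing $n$ is cocartesian, so the total cofiber is the suspension of that of the opposite face. Repeating this leaves the square on $\{0,1\}$, whose total cofiber is $C(\sigma)$.

\begin{lem}\label{lem:conn}
Let $n$ be finite. Then $Z_\sigma$ is $(r-1)$-connected and $S_BZ_\sigma\to X$ is $c_n$-connected. For $n\ge2$, the restriction map $Z_\sigma\to Z_{\sigma|[n-1]}$ is $(1+n(r-1))$-connected.
\end{lem}

\begin{proof}
We may take $B$ to be a point. The restriction map is a base change of
\[
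\sigma(\{n\})\to\holim_{\emptyset\ne U\subset[n-1]}\sigma(U\cup n).
\]
This comes from a strongly cocartesian $n$-cube with $r$-connected edges, which gives the last assertion. For $n=1$, $Z_\sigma$ is a space of paths between two points of $X$, so it is $(r-1)$-connected. The first assertion follows by induction.

For a proper subset $Q\subset[n]$, the $Q$-face of $\bar\sigma$ through the final vertex is strongly cocartesian. It is therefore $(1+|Q|(r-1))$-cartesian. The whole cube is cartesian, so in Theorem \ref{thm:BM}(2) only partitions with at least two blocks matter. Hence $\bar\sigma$ is $(n+2+(n+1)(r-1))$-cocartesian. By \eqref{eq:tcof}, $C(\sigma)$ is $c_n$-connected. Since $SZ_\sigma$ and $X$ are simply connected, the map between them is $c_n$-connected.
\end{proof}

\begin{lem}\label{lem:compare}
Let $n$ be finite and let $\sigma\to\sigma'$ be a map of structures on $r$-connected objects. Suppose that $X\to X'$ is $k$-connected, with $k\ge r+1$. Then $C(\sigma)\to C(\sigma')$ is $(k+n(r-1)+2)$-connected.
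\end{lem}

\begin{proof}
Take $B$ to be a point. Regard $\bar\sigma\to\bar\sigma'$ as a cartesian cube on $[n]\cup\{\omega\}$. Let $Q\subset[n]$ be proper, and consider the $(Q\cup\omega)$-face through the final vertex. In it, the edges in direction $\omega$ are $k$-connected and the other edges are $r$-connected. The squares in directions $\{i,\omega\}$ are $k$-cocartesian. All its other faces are cocartesian. By Theorem \ref{thm:BM}(1), this face is $(k-r+|Q|(r-1))$-cartesian.

Now apply Theorem \ref{thm:BM}(2) with
\[
\kappa(Q)=1+|Q|(r-1),\qquad\kappa(Q\cup\omega)=k-r+|Q|(r-1)
\]
for proper $Q$, and with $\kappa([n])=\kappa([n]\cup\omega)=\infty$. This function is order preserving because $k\ge r+1$. A partition with finite sum has at least one block not containing $\omega$. So $\mu\ge 1+k-r+(n+1)(r-1)=k+n(r-1)$. The cube is thus $(n+1+k+n(r-1))$-cocartesian, and \eqref{eq:tcof} gives the result.
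\end{proof}

\section{Identification of the obstruction group}\label{sec:ident}

Let $n$ be finite, and let
\[
D(X)=\bigvee_{n!}\Sigma_B^{2-2n}\,\Sigma^\infty_B(i_+X)^{\wedge_B(n+1)}.
\]
This is a $c_n$-connected spectrum over $B$. Let $\tau$ denote fiberwise Postnikov truncation to degrees $\le c_{n+1}$.

\begin{prop}\label{prop:ident}
There is a natural equivalence $\tau C(\sigma)\simeq\tau D(X)$.
\end{prop}

\begin{proof}
It suffices to construct a natural equivalence over a point. Call a map \emph{good} if it is $(c_{n+1}+1)$-connected. Good maps become equivalences under $\tau$. Note that $c_{n+1}+1=c_n+r$.

\smallskip\noindent\emph{Step 1: reduction to induced structures.}
Let $Z=Z_\sigma$. By Lemmas \ref{lem:conn} and \ref{lem:compare}, the map $C(\sigma_Z)\to C(\sigma)$ is $(c_n+n(r-1)+2)$-connected. The map $D(SZ)\to D(X)$ has the same connectivity, by the usual estimate for smash products. Both are good. It is therefore enough to identify $\tau C(\sigma_Z)$ with $\tau D(SZ)$ as functors of an arbitrary $(r-1)$-connected unbased space $Z$.

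\smallskip\noindent\emph{Step 2: reduction to based spaces.}
Both functors take values in spectra with homotopy in the $r-1$ degrees $c_n+1,\dots,c_{n+1}$. Mapping spaces between such spectra are $(r-2)$-truncated. So functors to these spectra, and natural equivalences between them, factor uniquely through the homotopy $(r-1)$-category of the source \cite[\S2.3.4]{HTT}.

For based $(r-1)$-connected spaces $Z,Z'$, the map from based maps $Z\to Z'$ to unbased maps has $(r-2)$-connected fibers $\Omega Z'$. Hence based and unbased $(r-1)$-connected spaces have equivalent homotopy $(r-1)$-categories. We may therefore assume that $Z$ is based.

\smallskip\noindent\emph{Step 3: the based computation.}
Put $k=c_n-2$ and $\ell=c_{n+1}-2=1+(n+2)(r-1)$. The map $S\eta$ is a section of the counit $ST_nZ\to SZ$, so
\[
C(\sigma_Z)\simeq\Sigma^2\Sigma^\infty(T_nZ/Z).
\]
The map $\eta$ is $k$-connected by Theorem \ref{thm:BM}. Its fiber $F$ is the total fiber of the cube $U\mapsto Z*U$. As $T_nZ$ is $(r-1)$-connected, the map $\Sigma F\to T_nZ/Z$ is $(k+r)$-connected. So we have a good map
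\[
\Sigma^3\Sigma^\infty F\to C(\sigma_Z).
\]

For based $(r-1)$-connected spaces $Z_0,\dots,Z_n$, let $\cre(Z_0,\dots,Z_n)$ be the total fiber of the cube $U\mapsto\bigvee_{i\notin U}Z_i$. When all $Z_i$ equal $Z$, pushing this cube out along the fold map $\bigvee_iZ\to Z$ gives the cube $U\mapsto Z*U$. The two together form a strongly cocartesian $(n+2)$-cube with $r$-connected edges. Thus $\cre(Z,\dots,Z)\to F$ is $\ell$-connected.

The map $\cre(Z_0,Z_1,\dots)\to\Omega\cre(\Sigma Z_0,Z_1,\dots)$ is also $\ell$-connected. To see this, take the strongly cocartesian $(n+2)$-cube in which $Z_0$ is coned off in two directions and each other $Z_i$ in one. It is $\ell$-cartesian, and its total fiber is the fiber of the map in question. The same holds in each variable. Each suspension of a variable raises this estimate by at least one, which compensates for one looping. Hence the map from $\cre$ to its multilinearization is $\ell$-connected. That multilinearization is
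\[
\Omega^\infty(\partial\wedge Z_0\wedge\dots\wedge Z_n),\qquad\partial\simeq\bigvee_{n!}S^{-n},
\]
where $\partial$ is the $(n+1)$st derivative of the identity functor \cite{G3,Johnson}.

The spectrum $E=\partial\wedge Z^{\wedge(n+1)}$ is $(k-1)$-connected, and $2k\ge\ell$. So the adjoint map $\Sigma^\infty\cre(Z,\dots,Z)\to E$ is $\ell$-connected. We obtain natural good maps
\[
\Sigma^3\Sigma^\infty F\longleftarrow\Sigma^3\Sigma^\infty\cre(Z,\dots,Z)\longrightarrow\Sigma^3E\simeq D(SZ).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We work in the relative case. Let $Z\in T(A\to B)$ be $(r-1)$-connected. Let $u\colon S_BZ\to X$ be a $c$-connected morphism of $T(S_BA\to B)$, with $c\ge2r+1$. Write $C(u)$ for its fiberwise stable cofiber, and let
\[
\theta(u)\in\{X^+,C(u)\}_{R(B)}
\]
be the class of the projection. A \emph{solution} is a morphism $Y\to Z$ of $T(A\to B)$ for which $S_BY\to X$ is an equivalence.

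Part (3) below is a form of Klein's cocartesian replacement theorem \cite[Theorem 4.2]{Klein}. We include a proof, by Wall's method \cite{Wall}.

\begin{prop}\label{prop:improve}
\leavevmode
\begin{enumerate}
\item If there is a solution, then $\theta(u)=0$.
\item If $\theta(u)=0$, there is a $(c-2)$-connected morphism $Z'\to Z$ such that $S_BZ'\to X$ is $(c+r-1)$-connected.
\item If $\dim X\le c$, there is a solution.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A solution gives a section of $u$ under $S_BA$.

(2) Write $Z/A$ for the fiberwise cofiber of $\Sigma^\infty_+A\to\Sigma^\infty_+Z$, and similarly for other pairs. Put $M=\Sigma^{-1}\Sigma^\infty_BX^+$ and $E=\Sigma^{-2}C(u)$. There is a cofiber sequence
\[
E\to Z/A\to M\to\Sigma E,
\]
whose last map is $\theta(u)$ up to sign and desuspension. So there is a retraction $p\colon Z/A\to E$, and its fiber maps to $M$ by an equivalence. Adjoint to $p$ is a fiberwise map $Z\to\Omega^\infty E$ with a null homotopy on $A$. Let $Z'\in T(A\to B)$ be its fiber.

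Since $E$ is $(c-2)$-connected, so are the maps $B\to\Omega^\infty E$ and $Z'\to Z$. The map $Z\to\Omega^\infty E$ is $r$-connected. The cartesian square defining $Z'$ is therefore $(c+r-1)$-cocartesian. The counit $\Sigma^\infty\Omega^\infty E\to E$ is $(2c-2)$-connected. So the map $Z/Z'\to E$ induced by $p$ is $(c+r-1)$-connected. Taking fibers of the maps out of $Z/A$, we find that $Z'/A\to M$ is $(c+r-2)$-connected. This proves the claim, because $S_BZ'$ and $X$ have simply connected fibers.

(3) Put $m=c-1$ and $\pi=\pi_1(B)=\pi_1(Z)$. Chains will have coefficients in $\Z[\pi]$. Attach cells of dimension $\le m-1$ to $A$ to obtain an $(m-1)$-connected map $Y_0\to Z$. Let $Q$ be the mapping cone of
\[
C_*(Y_0,A)\to C_*(Z,A)\to C_{*+1}(X,S_BA).
\]
The second map is $m$-connected. Hence $H_i(Q)=0$ for $i<m$, and
\[
\pi_m(Z,Y_0)\cong H_m(Z,Y_0)\to H_m(Q)
\]
is onto. Also $Q$ is equivalent to a bounded free complex which vanishes above degree $m$. So $H_m(Q)$ is projective, and it is the only homology.

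Wedging $(m-1)$-spheres onto $Y_0$, mapped trivially to $Z$, adds a free module to $H_m(Q)$. By the Eilenberg swindle we may thus assume that $H_m(Q)$ is free. Attach $m$-cells to $Y_0$ along lifts of a basis, obtaining $Y\to Z$. Then $S_BY\to X$ is an isomorphism on fundamental groups and on homology with coefficients in $\Z[\pi]$. It is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Addendum \ref{add:rel}]
We use the criterion \eqref{eq:criterion}. Let $n=\infty$. Then $Z_\sigma$ is the limit of the tower $Z_{\sigma|[k]}$. By Lemma \ref{lem:conn}, the connectivities of the maps in this tower tend to infinity, as do those of the maps $S_BZ_{\sigma|[k]}\to X$. Hence $S_BZ_\sigma\to X$ is an equivalence.

Let $n$ be finite. By Lemma \ref{lem:conn}, Proposition \ref{prop:improve} applies to the counit $u\colon S_BZ_\sigma\to X$ with $c=c_n$. If $\dim X\le c_n$, part (3) gives a solution. This proves (1).

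Suppose that $\dim X\le c_{n+1}$. Maps out of $X^+$ are then unaffected by applying $\tau$ to the target. So Proposition \ref{prop:ident} gives an isomorphism
\[
\{X^+,C(\sigma)\}_{R(B)}\cong\{X^+,D(X)\}_{R(B)}.
\]
Define $\theta(\sigma)$ to be the image of $\theta(u)$. If $\sigma$ is induced by a desuspension, it vanishes by part (1) of Proposition \ref{prop:improve}. If it vanishes, part (2) gives $Z'\to Z_\sigma$ with $Z'$ an $(r-1)$-connected object and $S_BZ'\to X$ a $c_{n+1}$-connected map. Part (3), applied to $Z'$, gives a solution.
\end{proof}

\begin{rem}
Proposition \ref{prop:improve} can be iterated, which gives a complete sequence of stable obstructions in every dimension. Start with the limit $Z_1$ of the $A_1$-structure on $X$. Whenever the obstruction for $Z_k$ vanishes, choose a retraction $p$ and set $Z_{k+1}=Z_k'$. Then $X$ desuspends if and only if the choices can be continued indefinitely. Indeed, the limit of an infinite tower is a desuspension. Conversely, a solution $Y\to Z_k$ lifts to $Z_{k+1}$ if we choose $p$ to vanish on $Y/A$.
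\end{rem}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

\subsection*{A construction}
In this subsection $r\ge1$ and $1\le n\le\infty$. Fix a set $I$. Let $K_0$ and $V$ be two copies of $\bigvee_{a\in I}S^r$, with generators $x_a$ and $h_a$ respectively. For each subset $j\subset I$, let $\psi_j\colon K_0\to V$ be the identity on the spheres indexed by $j$ and constant on the rest. It sends $x_a$ to
\[
h_{j,a}=\begin{cases}h_a&a\in j,\\0&a\notin j.\end{cases}
\]
Suppose we are given the following.
\begin{itemize}
\item A connected complex $K\supset K_0$.
\item A subcomplex $W\subset K\times V$ containing $K_0\times V\cup K\times *$. We require that the inclusion of $V$ in the homotopy fiber $W_*$ of $W\to K$ be $(r+1)$-connected.
\item For each $j\subset I$, a section $\varphi_j$ of $T_n^KW\to K$ whose restriction to $K_0$ comes from the graph of $\psi_j$.
\end{itemize}

Let $R$ be a wedge of circles indexed by the subsets $j\subset I$. Its fundamental group $\Lambda$ is free on generators $t_j$. Put $B=K\times R$, and regard $W$ as a space over $B$ through $K\times*$.

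If the $\varphi_j$ were sections of $W$ itself, we could form a space $Y(\varphi)$ over $B$ as follows. For each $j$, attach to $W$ a cylinder $K\times[0,1]$ lying over the $j$th circle, using $\varphi_j$ at one end and the section $K\times*$ at the other. In general, let $L=\coprod_jK\times[0,1]$ and $\partial L=\coprod_jK\times\{0,1\}$. The same sections give a map $\partial L\to T_n^KW\to T_n^BW$ over $B$. By \eqref{eq:adj} this is a map $\sigma_{\partial L}\to\sigma_W$, and we define
\[
\sigma=\sigma_W\cup_{\sigma_{\partial L}}\sigma_L,\qquad X=\sigma(\{0,1\}).
\]
Pushouts preserve the conditions of Definition \ref{def:An}. So $\sigma$ is a charged $A_n$-structure on $X$. Counting cells gives
\begin{equation}\label{eq:dim}
\dim X\le\max(\dim W+1,\ \dim K+2).
\end{equation}

The construction commutes with pullback along $K_0\to K$, where the $\varphi_j$ come from honest sections. So the restriction of $X$ to $K_0\times R$ is the suspension of $Y(\varphi|K_0)$. In particular, the fiber of $X$ is $S(\bigvee_\Lambda W_*)$, and $X$ is $r$-connected.

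\begin{lem}\label{lem:homology}
Let $Y$ be any desuspension of $X$, with fiber $F$. Let $E_0$ be the pullback of $Y$ to $K_0\times\tilde R$, where $\tilde R$ is the universal cover. Then $F$ has the homology of $\bigvee_\Lambda W_*$. The $\Lambda$-module $H=H_r(F)$ is free on the $h_a$, and there is an exact sequence of $\Lambda$-modules
\[
0\to H\to H_r(E_0)\to H_r(K_0)\to0.
\]
With the circles suitably oriented, the $x_a$ have lifts $\alpha_a\in H_r(E_0)$ such that
\begin{equation}\label{eq:alpha}
t_j\alpha_a=\alpha_a+h_{j,a}\qquad\text{for all }j\text{ and }a.
\end{equation}
\end{lem}

\begin{proof}
For any $B'\to B$, the homology of the pullback of $Y$ is that of the pullback of the pair $(X,B\times S^0)$, shifted by one. This identification is natural in $B'$. Under it, the map to $H_*(B')$ is a component of the boundary map of the pair. So the assertions depend only on the restriction of $X$ to $K_0\times R$, and we may check them for $Y(\varphi|K_0)$.

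In that case $E_0$ is a tree of spaces over $\tilde R$. Each vertex space has $r$th homology $H_r(K_0)\oplus H_r(V)$. An edge labelled $j$ identifies the graph of $\psi_j$ at one vertex with $K_0\times*$ at the next. The Mayer--Vietoris sequence gives the result, with $\alpha_a$ the class of $x_a\times*$ at the base vertex.
\end{proof}

\subsection*{The example}
The idea is that the relations \eqref{eq:alpha} make a Whitehead product depend polynomially on $j$. A finite difference then isolates its leading term.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $I=[n]$ and $d=c_n-1=(n+1)(r-1)+2$. Write $w(\cdot)$ for the iterated Whitehead product of Lemma \ref{lem:wh}. The element $w(x)\in\pi_{d-1}(K_0)$ has infinite order, since it gives a nonzero iterated commutator in the tensor algebra $H_*(\Omega K_0)$. Put
\[
K=K_0\cup_{w(x)}e^d,\qquad W=K_0\times V\cup K\times*.
\]
The cells of $K\times V$ outside $W$ have dimension $d+r$. So the retraction $W_*\to V$ is $(d+r-1)$-connected. Hence $V\to W_*$ is an isomorphism on homotopy and homology in degrees $\le d$.

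The obstruction to extending the graph of $\psi_j$ to a homotopy section of $W\to K$ lies in $\pi_{d-1}(W_*)\cong\pi_{d-1}(V)$. Comparison with $K\times V$ shows that it is $\pm\psi_{j*}w(x)$. By Lemma \ref{lem:wh} it dies in $T_nW_*$. So the sections $\varphi_j$ exist. The construction gives a finite $r$-connected $X$ with a charged $A_n$-structure. Since $\dim W=\dim K=d$, we have $\dim X\le c_n+1$ by \eqref{eq:dim}.

Suppose that $Y$ is a desuspension. Its fiber $F$ is connected and has $H_1(F)=0$. Applying the plus construction fiberwise does not change $S_BY$, so we may assume that $F$ is simply connected. By Lemma \ref{lem:homology}, the basis of $H$ then gives a $d$-connected map $\bigvee_{\Lambda\times I}S^r\to F$. The action of $\pi_1(Y)=\Lambda$ on $F$ is compatible, up to homotopy, with the permutation of these spheres. So the fold map induces a $\Lambda$-invariant homomorphism
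\[
f\colon\pi_{d-1}(F)\to\pi_{d-1}(V),\qquad f(w(h))=w(h)\ne0.
\]

Let $E$ be the universal cover of $Y$. There is a fibration sequence $F\to E\to K$, and $E$ is $(r-1)$-connected. So we may regard the $\alpha_a$ as elements of $\pi_r(E)$, and they define a lift $K_0\to E$. The boundary map $\pi_d(K,K_0)=\Z\to\pi_{d-1}(K_0)$ is injective, so $\pi_d(K_0)\to\pi_d(K)$ is onto. Hence $\pi_d(E)\to\pi_d(K)$ is onto, and $\pi_{d-1}(F)$ injects into $\pi_{d-1}(E)$.

The element $o=w(\alpha)$ maps to zero in $\pi_{d-1}(K)$, so it lies in $\pi_{d-1}(F)$. By \eqref{eq:alpha},
\[
t_jo=w(\alpha_0+h_{j,0},\dots,\alpha_n+h_{j,n}).
\]
Multilinearity and inclusion--exclusion give
\[
\sum_{j\subset I}(-1)^{|I\setminus j|}\,t_jo=w(h).
\]
Apply $f$. The left side goes to zero, because $f$ is invariant and the signs sum to zero. The right side does not. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

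For $r=1$, an $A_\infty$-structure can involve infinite products of commutators, whereas an element of a commutator subgroup is a finite product. Our examples exploit this difference. It is closely related to Bousfield's observation \cite{Bousfield} that the pronilpotent completion of a nonabelian free group has nonzero second homology.

\subsection*{Group theory}
Write $[a,b]=aba^{-1}b^{-1}$. Let $\gamma_k$ denote the lower central series and $\gr_k=\gamma_k/\gamma_{k+1}$. We use two standard theorems.
\begin{itemize}
\item (Stallings \cite{Stallings}.) A homomorphism which is bijective on $H_1$ and surjective on $H_2$ is an isomorphism modulo each $\gamma_k$.
\item (Falk and Randell \cite{FR}.) If $G$ acts on $P$, and acts trivially on $H_1(P)$, then $\gamma_k(P\rtimes G)=\gamma_kP\rtimes\gamma_kG$. In particular $\gr_k(P\rtimes G)=\gr_kP\oplus\gr_kG$.
\end{itemize}

Let $I$ be the disjoint union of the blocks $I_m=\{(m,1),\dots,(m,m)\}$, for $m\ge2$. For a family $x$ of group elements indexed by $I$, put
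\[
w_m(x)=[x_{m,1},[x_{m,2},\dots,[x_{m,m-1},x_{m,m}]\dots]].
\]
Let $M_m=(\Z/2^m)[z]/(z^m)$. Let $N_m$ be the semidirect product of the additive group of $M_m$ with the group of units generated by $s=1+z$. This is a finite $2$-group, and $\gamma_kN_m=z^{k-1}M_m$ for $k\ge2$. So $[N_m,N_m]$ is abelian, $\gamma_mN_m\cong\Z/2^m$ and $\gamma_{m+1}N_m=1$.

Let $V=\bigvee_IS^1$. Define $\nu_m\colon\pi_1(V)\to N_m$ by sending $h_{m,1},\dots,h_{m,m-1}$ to $s$, sending $h_{m,m}$ to $1\in M_m$, and sending all other generators to the identity. Then $\nu_m(w_m(h))=z^{m-1}$ generates $\gamma_mN_m$.

\begin{lem}\label{lem:loops}
For $m\ge2$, let $v_m\in\pi_1(V)$ be an element that dies in $T_{m-1}V$. Then there are $y_m\in\pi_1(T_\infty V)$ with $y_m=\eta_*(v_m)\,y_{m+1}^2$ for all $m\ge2$.
\end{lem}

\begin{proof}
Present $T_\infty V$ as the strict limit of a tower of fibrations with terms $T_kV$. By homotopy lifting, $\eta_*(v_m)$ is represented by a loop $v'_m$ whose projection to $T_{m-1}V$ is constant. In $T_kV$, define $y_m$ to be the constant loop for $m>k$. For $m\le k$, define it by descending induction as the concatenation of $v'_m$, $y_{m+1}$ and $y_{m+1}$, each run in a third of the time. These loops are compatible as $k$ varies. They define the required loops in the limit.
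\end{proof}

By Lemma \ref{lem:wh}, this applies whenever $v_m$ is trivial or an iterated commutator of length $m$.

\subsection*{The fiberwise example}

\begin{proof}[Proof of Theorem \ref{thm:one}(1)]
We use the construction of \S\ref{sec:sharp} with $r=1$ and $n=\infty$. For each sequence $\varepsilon=(\varepsilon_2,\varepsilon_3,\dots)$ of zeros and ones, and each $m\ge2$, add to $K_0$ a circle $y_{\varepsilon,m}$ and a $2$-cell imposing
\begin{equation}\label{eq:rel}
y_{\varepsilon,m}=w_m(x)^{\varepsilon_m}\,y_{\varepsilon,m+1}^2.
\end{equation}
Call the result $K$, and put $\Gamma=\pi_1(K)$. Every finite subcomplex of $K$ collapses to a graph, so $K$ is aspherical. Take $W=K\times V$. By Lemma \ref{lem:loops}, each $\eta\psi_j$ extends to a map $K\to T_\infty V$, which is the required section $\varphi_j$. We obtain a $1$-connected $X$ with a charged $A_\infty$-structure, and $\dim X\le4$ by \eqref{eq:dim}.

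Suppose that $Y$ is a desuspension. Its fiber $F$ is connected, and $H_2(F)=0$ by Lemma \ref{lem:homology}. With $P=\pi_1(F)$, we have $H_1(P)=H$ and $H_2(P)=0$, and there is an extension
\[
1\to P\to\pi_1(Y)\to\Gamma\times\Lambda\to1.
\]
The group $\Gamma$ acts trivially on $H$. Indeed, $H$ is the second homology of the fiber of $X$. On fibers, $S_BW\to X$ is an isomorphism on $H_2$, and $S_BW$ is pulled back from $R$.

Let $G\subset\pi_1(Y)$ be the preimage of $\Gamma$. Lift the $t_j$, so that the free group $\Lambda$ becomes a subgroup of $\pi_1(Y)$. Choose elements $h_a\in P$ and $\alpha_a\in G$ representing the classes of the same names in Lemma \ref{lem:homology}, with $\alpha_a$ lying over $x_a$. For $g\in G$ put
\[
u_j(g)=[t_j,g]\in P.
\]
Then $g\mapsto(u_j(g),g)$ is a homomorphism $G\to P\rtimes G$, where $G$ acts on $P$ by conjugation. By \eqref{eq:alpha}, the class of $u_j(\alpha_a)$ in $H$ is $h_{j,a}$.

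\smallskip\noindent\emph{Step 1: test homomorphisms.}
By Stallings' theorem, $P/\gamma_kP$ is free nilpotent on the elements $\lambda h_a\lambda^{-1}$, for $\lambda\in\Lambda$ and $a\in I$. So there are homomorphisms
\[
f_m\colon P\to N_m,\qquad f_m(\lambda h_a\lambda^{-1})=\nu_m(h_a),
\]
and they are invariant under conjugation by $\Lambda$. We claim that
\begin{equation}\label{eq:finite}
\text{for each }p\in P,\quad f_m(p)=1\text{ for all sufficiently large }m.
\end{equation}
Write $p=p_0\prod_i[a_i,b_i]$, a finite product in which $p_0$ is a word in the $\lambda h_a\lambda^{-1}$. For large $m$, the block $I_m$ occurs neither in $p_0$ nor in the classes of the $a_i$ and $b_i$ in $H$. Then $f_m(p_0)=1$, and $f_m(a_i)$ and $f_m(b_i)$ lie in the abelian group $[N_m,N_m]$. This proves \eqref{eq:finite}. We will find an element of $P$ which violates it.

\smallskip\noindent\emph{Step 2: the choice of $j$.}
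By the theorem of Falk and Randell, $u_j(\gamma_kG)\subset\gamma_kP$, and $u_j$ induces homomorphisms $\gr_kG\to\gr_kP$. The class of $u_j(w_m(\alpha))$ in $\gr_mP$ is the $P$-component of the iterated Lie bracket of the elements
\[
h_{j,a}+\alpha_a\in\gr_1(P\rtimes G),\qquad a\in I_m.
\]
It therefore depends only on $j\cap I_m$. By multilinearity, the alternating sum of these classes over the subsets of $I_m$ is the class of $w_m(h)$.

Now $f_m(w_m(h))$ generates $\gamma_mN_m\cong\Z/2^m$. So for at least one subset $j_m\subset I_m$, the corresponding class maps to a generator. Fix $j=\bigcup_mj_m$, and write $u=u_j$ and $t=t_j$. Then, for every $m$,
\[
e_m=f_m(u(w_m(\alpha)))\quad\text{generates }\gamma_mN_m.
\]

\smallskip\noindent\emph{Step 3: the choice of $\varepsilon$.}
Abbreviate $w_k(\alpha)$ to $w_k$, and consider the truncated word
\[
g_m=w_2^{\varepsilon_2}\Bigl(w_3^{\varepsilon_3}\bigl(\cdots(w_m^{\varepsilon_m})^2\cdots\bigr)^2\Bigr)^2\in G.
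\]
Changing $\varepsilon_m$ from $0$ to $1$ multiplies $g_m$ on the right by an element $c\in\gamma_mG$, congruent to $w_m^{2^{m-2}}$ modulo $\gamma_{m+1}G$. We have $u(gc)=u(g)\,gu(c)g^{-1}$, and $G$ acts trivially on $\gr_mP$. So this change multiplies $f_m(u(g_m))$ by $e_m^{2^{m-2}}\ne1$. We may therefore choose $\varepsilon_2,\varepsilon_3,\dots$ successively so that
\[
f_m(u(g_m))\ne1\qquad\text{for every }m.
\]

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $g\in G$ be a lift of $y_{\varepsilon,2}$. Fix $m$, and let $q$ be the exponent of $N_m$. Let $\bar P$ be the quotient of $P$ by $\gamma_{m+1}P$ and all $q$th powers, so that $f_m$ factors through $\bar P$. Consider the homomorphism
\[
\rho\colon G\to\bar P\rtimes\Aut(\bar P)
\]
whose components are $u$ and the conjugation action. It kills $\gamma_{m+1}G$, again by the theorem of Falk and Randell.

Its image has exponent dividing $q^{m+1}$. To see this, let $\beta$ be an automorphism of $\bar P$ which is trivial on every $\gr_k\bar P$. If $\beta$ is trivial on $\bar P/\gamma_k\bar P$, then $\beta^q$ is trivial on $\bar P/\gamma_{k+1}\bar P$. Hence $\beta^{q^m}=1$, and $\bar P$ itself has exponent dividing $q$.

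Thus $\rho(G)/\rho(P)$ is a quotient of $\Gamma$ of nilpotency class at most $m$, whose exponent is a power of $2$. In this quotient, \eqref{eq:rel} reads $y_{\varepsilon,k}=y_{\varepsilon,k+1}^2$ for all $k>m$. This forces $y_{\varepsilon,m+1}=1$. So $\rho(g)=\rho(pg_m)$ for some $p\in P$, and in $\bar P$ we have
\[
u(g)=u(pg_m)=(tpt^{-1})\,u(g_m)\,p^{-1}.
\]
Since $f_m$ is $\Lambda$-invariant, $f_m(u(g))$ is conjugate to $f_m(u(g_m))$, which is nontrivial. This holds for every $m$. So the element $u(g)\in P$ contradicts \eqref{eq:finite}.
\end{proof}

\subsection*{The example over a point}
We need one more known result: \emph{for a connected nilpotent space $N$, the map $\eta\colon N\to T_\infty N$ is a weak equivalence}. This follows from the identification of $T_\infty$ on connected spaces with Bousfield--Kan $\Z$-completion, due to Hopkins \cite{Hopkins} and Goerss \cite[Theorem 1.1]{Goerss}. See also \cite[\S1]{Eldred}.

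\begin{proof}[Proof of Theorem \ref{thm:one}(2)]
Apply Lemma \ref{lem:loops} to $v_m=w_m(h)$. The based loop $y_2\colon S^1\to T_\infty V$ is adjoint to a based map $\sigma_{S^1}\to\sigma_V$. Put
\[
\sigma=\sigma_V\cup_{\sigma_{S^1}}\sigma_{D^2}.
\]
The underlying space $X$ is obtained from $SV$ by attaching a $3$-cell along the image of $y_2$ in $\pi_1(T_1V)=\pi_2(SV)$. This image is divisible by every power of $2$ in a free abelian group, so it is zero. Hence $X\simeq SV\vee S^3$.

Suppose that $\sigma\simeq\sigma_Y$. Then $Y$ is connected, $H_1(Y)\cong H_2(X)\cong H_1(V)$ is free, and $H_2(Y)\cong\Z$. Represent a generator of $H_2(Y)$ by a map from a closed oriented surface with standard generators $a_i,b_i$. Choose $m$ so large that $I_m$ does not occur in the classes of the $a_i$ and $b_i$ in $H_1(V)$.

We claim that the map $H_1(Y)\to H_1(N_m)$ given by $\nu_m$ is induced by a map $f\colon Y\to BN_m$. Lift it successively through the central extensions $N_m/\gamma_{k+1}\to N_m/\gamma_k$, for $k\ge2$. The obstruction lies in
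\[
H^2(Y;\gr_kN_m)=\operatorname{Hom}(H_2(Y),\gr_kN_m).
\]
Its value on the surface is, up to sign, $\prod_i[\tilde a_i,\tilde b_i]$, where $\tilde a_i,\tilde b_i$ are lifts of the images of $a_i,b_i$. These lifts lie in the commutator subgroup, which is abelian. So the obstruction vanishes, and the claim follows.

The composite
\[
T_\infty V\to Z_\sigma\simeq T_\infty Y\xrightarrow{T_\infty f}T_\infty BN_m\simeq BN_m
\]
gives a homomorphism $\chi\colon\pi_1(T_\infty V)\to N_m$. It kills $y_2$, since that loop bounds a disk in $Z_\sigma$. The counit $ST_\infty Y\to SY$ is natural in $Y$. So the map $H_1(T_\infty Y)\to H_1(N_m)$ is the composite of $H_1(T_\infty Y)\to H_2(SY)=H_1(Y)$ with $f_*$. It follows that $\chi\eta_*$ agrees with $\nu_m$ modulo $[N_m,N_m]$.

For $k\ne m$, the generators in the block $I_k$ therefore map into the abelian group $[N_m,N_m]$. So $\chi\eta_*(w_k(h))=1$. Also $\chi\eta_*(w_m(h))=z^{m-1}$, because in $N_m$ a commutator of length $m$ depends only on its entries modulo $[N_m,N_m]$. Since $N_m$ is a finite $2$-group, the relations $\chi(y_k)=\chi(y_{k+1})^2$ for $k>m$ give $\chi(y_{m+1})=1$. Hence $\chi(y_2)$ is the element $2^{m-2}z^{m-1}$ of $M_m$, which is nonzero. This is a contradiction.
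\end{proof}

\end{document}
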